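# A tight coarse Erdős–Pósa theorem for long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph contains either an induced packing of $k$ cycles of length at least $\ell$, or $O(k\ell+k\log k)$ vertices whose closed neighbourhood meets all such cycles. This confirms a conjecture of Ahn, Gollin, Huynh and Kwon. We also treat all distances. If $r\ge 7d$ and a graph has no $k$ cycles of length at least $\ell$ pairwise at distance more than $d$, then $O(k\log k+k\ell/r)$ balls of radius $r$ meet all cycles of length at least $\ell$. The number of balls is optimal up to an absolute constant, and no bound exists for radii below $\lfloor 3d/2\rfloor$. The same arguments give optimal bounds for cycles through prescribed vertices, and a coarse Gallai theorem whose radius is independent of $k$.

## 1. Introduction

Erdős and Pósa [13] proved that the cycles of a graph without $k$ vertex-disjoint cycles can be hit by $O(k\log k)$ vertices, and that this order is optimal. Call a cycle of length at least $\ell$ an *$\ell$-cycle*. For $\ell$-cycles, the optimal order is $k\ell+k\log k$, by a theorem of Mousset, Noever, Škorić and Weissenberger [16].

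A *distance-$d$ packing* in a graph $G$ is a family of subgraphs pairwise at distance more than $d$. For $d=1$ it is an *induced packing*. We write $B_G(X,r)$ for the set of vertices within distance $r$ of $X$. Ahn, Gollin, Huynh and Kwon [2] showed that if $G$ has no induced packing of $k$ $\ell$-cycles, then all $\ell$-cycles are met by $O(\ell k\log k)$ balls of radius $1$, and also by $O(k\log k)$ balls of radius $\ell$. Their algorithm takes $|V(G)|^{O(\ell)}$ time. They conjectured that $O(k\ell+k\log k)$ balls of radius $1$ suffice [2, Conjecture 8.1].

Their theorem has since been extended to long induced cycles [10], again with the bound $O(\ell k\log k)$, and qualitatively to planar minors [8]. For distance-$d$ packings, Dujmović, Joret, Micek and Morin [12] treated $\ell=3$. Two incomparable results are known for general $\ell$:

- Chudnovsky, Dujmović, Joret, Kaul, Micek, Morin and Scott [6] use $O(\ell k\log k)$ balls of radius $O(d)$.
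- Albrechtsen, Bonamy, Bourneuf and Davies [4] use $O(k\log k)$ balls of radius $O(\max\{\ell,d\})$.

Our first theorem, taken with $r=1$, proves the conjecture. All implicit constants in this paper are absolute.

**Theorem 1.1.** *Let $k\ge2$, $\ell\ge3$ and $r\ge1$ be integers. Every graph $G$ has either an induced packing of $k$ $\ell$-cycles, or a set $X$ of $O(k\log k+k\ell/r)$ vertices such that $G-B_G(X,r)$ has no $\ell$-cycle. One of the two can be found in $2^{O(\ell)}|V(G)|^{O(1)}$ time.*

Our second theorem strengthens both of the results listed above.

**Theorem 1.2.** *Let $k\ge2$, $\ell\ge3$, $d\ge1$ and $r\ge7d$ be integers. Every graph $G$ has either a distance-$d$ packing of $k$ $\ell$-cycles, or a set $X$ of $O(k\log k+k\ell/r)$ vertices such that $G-B_G(X,r)$ has no $\ell$-cycle.*

A subdivision argument, as in [2], shows that the size of $X$ is optimal for every choice of the parameters. Replace each edge of a graph $G_0$ by a path of length $M\ge2r+1$. All cycles meeting a given ball of radius $r$ then pass through a common vertex of $G_0$. Taking $M=\max\{2r+1,\ell\}$ and the extremal graphs of [13], we see that $\Omega(k\log k)$ balls are needed.

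Next take $M=2r+1$ and $h=\max\{3,\lceil\ell/M\rceil\}$, and let $G_0$ consist of $k-1$ disjoint copies of $K_{2h-1}$. The $\ell$-cycles of the subdivision correspond to the $h$-cycles of $G_0$. No $k$ of them are disjoint, and meeting them all requires $(k-1)h\ge k\ell/(6r)$ balls.

It was known that the radius must be at least $d$ [6]. In view of Theorem 1.1, one might expect radius $d$ to suffice. This fails for every $d\ge2$.

**Proposition 1.3.** *For all $d\ge1$, $\ell\ge3$ and $n\ge 2$, there is a graph with no distance-$d$ packing of three cycles in which at least $n/4$ balls of radius $\lfloor3d/2\rfloor-1$ are needed to meet all $\ell$-cycles.*

Our proofs also apply to *$S$-cycles*, the cycles meeting a vertex set $S$. The bound $O(k\log k)$ for vertex-disjoint $S$-cycles is due to Pontecorvi and Wollan [17]. Its induced version is [2, Conjecture 8.2], and Ahn and Kwon [3] proved that version with a larger function.

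**Corollary 1.4.** *Let $k\ge2$, $d\ge1$ and $S\subseteq V(G)$. If $G$ has no distance-$d$ packing of $k$ $S$-cycles, then $O(k\log k)$ balls of radius $7d$ meet all $S$-cycles. For $d=1$, radius $1$ suffices.*

An *$A$-path* joins two distinct vertices of a set $A$ and has no internal vertex in $A$. Distel, Giocanti, Hodor, Legrand-Duchesne and Micek [11] proved a coarse version of Gallai's $A$-path theorem with a radius depending on both $k$ and $d$. We remove the dependence on $k$, as conjectured by Geelen (see [15]).

**Corollary 1.5.** *Let $k\ge2$, $d\ge1$ and $A\subseteq V(G)$. If $G$ has no distance-$d$ packing of $k$ $A$-paths, then $O(k\log k)$ balls of radius $7d$ meet all $A$-paths.*

Here is an outline of the proofs. As in [2, 16], we begin by greedily removing cycles whose length is comparable to $\ell$. This accounts for the term $k\ell/r$. The remaining edges can be coloured so that the $\ell$-cycles are exactly the cycles that change colour, and from then on $\ell$ plays no role.

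For induced packings, we add shortest ears while avoiding the neighbourhoods of earlier attachments. This strategy comes from [2] and goes back to Simonovits [18]. We measure its progress by the dimension of a vector space.

For larger distances, we use a fixed point argument to cut a family of walks short, so that few of them remain close to any given one. One application, together with the minimax theorem, gives a fractional structure with bounded load on every ball. A second application allows us to extract the cycles.

Section 2 contains preliminaries. Section 3 introduces switching cycles, and Section 4 proves Theorem 1.1. Section 5 develops the fractional argument, which gives Theorem 1.2 in Section 6. Section 7 proves the remaining statements, and Section 8 lists open problems.

## 2. Preliminaries

Graphs are finite and simple. Multigraphs may have parallel edges, which form cycles of length $2$, but no loops. The *cycle rank* of a graph is the dimension of its cycle space over $\mathbb F_2$. For a function $x$ on a finite set, $x(U)$ denotes $\sum_{u\in U}x(u)$.

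Besides the Erdős–Pósa theorem, we use Brouwer's fixed point theorem, the minimax theorem for finite games and the integrality of network flows. For the algorithm we use colour coding [5], which finds a cycle of length $j$, if there is one, in $2^{O(j)}|V(G)|^{O(1)}$ time.

A cycle $C$ of $G$ is *isometric* if $\operatorname{dist}_C(u,v)=\operatorname{dist}_G(u,v)$ for all $u,v\in V(C)$. The following observation is standard; compare Thomassen's three-path condition [19].

**Lemma 2.1.** *If a cycle $C$ of a multigraph $G$ is not isometric, then $E(C)$ is the symmetric difference of the edge sets of two shorter cycles.*

*Proof.* Among pairs $u,v\in V(C)$ with $\operatorname{dist}_G(u,v)<\operatorname{dist}_C(u,v)$, choose one minimising $\operatorname{dist}_G(u,v)$. A shortest $(u,v)$-path has no edge or internal vertex on $C$. It forms the required cycles with the two arcs of $C$ between $u$ and $v$. ∎

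## 3. Switching cycles

A *local colouring* of $G$ assigns a colour $\chi_v(e)$ to every incident pair of a vertex $v$ and an edge $e$. A cycle is *switching* if it has two edges $e,f$ at some vertex $v$ with $\chi_v(e)\ne\chi_v(f)$. An edge-colouring gives a local colouring whose switching cycles are the non-monochromatic cycles.

**Lemma 3.1.** *If $G$ has no cycle with length in $[\ell,2\ell-1]$, then one can find in polynomial time a local colouring whose switching cycles are exactly the $\ell$-cycles.*

*Proof.* For edges $e,f$, write $e\sim f$ if $e=f$ or some cycle of length less than $\ell$ contains both. Two such cycles sharing an edge form a $2$-connected graph on fewer than $2\ell$ vertices. Any two edges of this graph lie on a common cycle, whose length is less than $2\ell$ and hence less than $\ell$. So $\sim$ is an equivalence relation. It can be computed in polynomial time, since finding a shortest cycle through two edges is a minimum-cost flow problem.

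Colour each edge by its class. Every cycle of length less than $\ell$ is monochromatic. Suppose that the subgraph $K$ formed by one class has an $\ell$-cycle, and let $C$ be a shortest one. Then $C$ has length at least $2\ell$, while any two vertices of $K$ are at distance less than $\ell$ in $K$. By Lemma 2.1, $C$ is the symmetric difference of two shorter cycles of $K$. One of them has length at least $\ell$, a contradiction. ∎

The rest of this section proves the following.

**Proposition 3.2.** *Given $k\ge2$ and a locally coloured graph $G$, one can find in polynomial time either an induced packing of $k$ switching cycles, or a set $X$ of $O(k\log k)$ vertices such that $G-B_G(X,1)$ has no switching cycle.*

Let $\mathbb V$ be the vector space over $\mathbb F_2$ with a basis vector $[v,c]$ for each vertex $v$ and each colour $c$ used at $v$. Put
$$\lambda(uv)=[u,\chi_u(uv)]+[v,\chi_v(uv)],$$
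and define the label of a subgraph as the sum of the labels of its edges. A cycle $C$ is switching if and only if $\lambda(C)\ne0$. Moreover, $\lambda(C)$ vanishes in all coordinates $[v,c]$ with $v\notin V(C)$. For $H\subseteq G$, let $\Lambda(H)$ be the span of the labels of the cycles of $H$.

A pair $(W,X)$ with $X\subseteq W\subseteq V(G)$ is *sparse* if

- **(S1)** $G[W]$ has maximum degree at most $7$, and all its vertices of degree at least $3$ belong to $X$;
- **(S2)** every vertex outside $W\cup B_G(X,1)$ has at most five neighbours in $W$.

Let $\Phi(W)$ be $2\dim\Lambda(G[W])$ minus the number of components of $G[W]$.

**Lemma 3.3.** *Given a sparse pair $(W,X)$, in polynomial time one can either conclude that every cycle of $G-B_G(X,1)$ has its label in $\Lambda(G[W])$, or find a sparse pair $(W',X')$ with $\Phi(W')>\Phi(W)$ and $|X'|\le|X|+34$.*

*Proof.* Let $H=G[W]$, $\Lambda=\Lambda(H)$ and $A=V(G)\setminus(W\cup B_G(X,1))$. Let $\mathcal K$ be the set of components of $H$, and choose a root in each. We work in $(\mathbb V/\Lambda)\oplus\mathbb F_2^{\mathcal K}$.

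For a vertex $w$ of $K\in\mathcal K$, let $R_w$ be a path in $K$ from its root to $w$, and put $\phi(w)=(\lambda(R_w)+\Lambda,\mathbf 1_K)$. Put $\phi(v)=0$ for $v\in A$. Label the edges of $G[A\cup W]$ by
$$\lambda^*(uv)=(\lambda(uv)+\Lambda,0)+\phi(u)+\phi(v).$$
Then $\lambda^*$ vanishes on $E(H)$, and $\lambda^*(C)=(\lambda(C)+\Lambda,0)$ for every cycle $C$ of $G[A\cup W]$.

Form a multigraph $G^*$ from $G[A\cup W]$ by deleting $E(H)$ and identifying $W$ to a vertex $z$. If $W$ is empty, let $z$ be a new isolated vertex. For a cycle of $G[A\cup W]$, its edges outside $H$ decompose into cycles of $G^*$. Hence the first outcome holds if $\lambda^*$ vanishes on all cycles of $G^*$.

Otherwise, let $C$ be a shortest cycle of $G^*$ with $\lambda^*(C)\ne0$. It can be found by computing, for each coordinate, a shortest closed walk that is odd in that coordinate. By Lemma 2.1, $C$ is isometric in $G^*$. In particular,
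$$\text{a ball of radius $j$ in $G^*$ contains at most $4j+1$ vertices of $C$.}\tag{1}$$
Let $P=V(C)\setminus\{z\}$ and $P_j=P\cap B_{G^*}(z,j)$. Let $N$ be the set of vertices of $W$ with a neighbour in $P$. Define
$$W'=W\cup P,\qquad X'=X\cup P_2\cup N.$$
By (1) and (S2), we have $|P_1|\le5$, $|P_2|\le9$ and $|N|\le25$. Thus $|X'|\le|X|+34$.

We check (S1). Since $C$ is isometric, $G[P]$ has maximum degree at most $2$. All edges between $P$ and $W$ join $P_1$ to $N$, and each vertex is incident with at most five of them. Since $P\subseteq A$, the vertices of $N$ lie outside $X$ and so have degree at most $2$ in $H$. This gives (S1).

For (S2), let $v\notin W'\cup B_G(X',1)$. Then $v\in A$, so $v$ has at most five neighbours in $W$, and at most five in $P$ by (1). It cannot have neighbours in both sets, because it would then have one in $P_2\subseteq X'$.

Finally, $G[P]$ is connected, and the edges of $C$ form in $G$ either a cycle or a path with both ends in $W$. If they form a path between different components of $H$, the number of components decreases. Otherwise they form a cycle of $G[W']$, possibly after adding a path of $H$, and the $\lambda$-label of this cycle lies outside $\Lambda$. The dimension then increases, while the number of components increases by at most one. In both cases $\Phi$ increases. ∎

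*Proof of Proposition 3.2.* Let $m=\lceil c_0k\log k\rceil$ for a sufficiently large constant $c_0$. Starting from $(\varnothing,\varnothing)$, apply Lemma 3.3 until its first outcome occurs or $\dim\Lambda(G[W])\ge m$. Since $\Phi(W)\le2\dim\Lambda(G[W])$, the pair is enlarged at most $2m$ times. Thus the final pair has $|X|\le68m$. Put $H=G[W]$.

**Case 1: $\dim\Lambda(H)<m$.** By Gaussian elimination, choose fewer than $m$ coordinates $[v,c]$ such that each nonzero vector of $\Lambda(H)$ is nonzero in one of them. Every switching cycle of $G-B_G(X,1)$ contains one of the corresponding vertices $v$. Adding these vertices to $X$ gives the required set.

**Case 2: $\dim\Lambda(H)\ge m$.** Let $F$ consist of a maximal spanning forest of $H$ and $m$ further edges whose fundamental cycles have linearly independent labels. Then $F$ has cycle rank $m$, and all its cycles are switching.

We repeat the following step while $F$ has cycle rank at least $m/2$. Deleting a vertex lowers the cycle rank by at most $6$, so at least $m/12$ vertices are needed to hit all cycles of $F$. By the Erdős–Pósa theorem, $F$ has $\Omega(m/\log m)$ disjoint cycles. Hence a cycle $C$ of $F$ minimising $y=|V(C)\cap X|$ has $y=O(\log m)$. Find such a cycle by shortest path computations, select it, and delete $B_H(V(C),1)$ from $F$.

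By (S1), at most $5y$ of the deleted vertices lie outside $C$, and $C$ has at most $3y$ chords. So the cycle rank drops by at most $33y+1=O(\log m)$. We therefore select $\Omega(m/\log m)$ cycles, which is at least $k$ when $c_0$ is large. They form an induced packing in $G$, because $H$ is an induced subgraph. ∎

## 4. A proof of Theorem 1.1

Using colour coding, greedily build an induced packing of cycles with lengths in $[\ell,2\ell-1]$. If it reaches size $k$, we are done. Otherwise it becomes maximal; let $U$ be the union of the vertex sets of its cycles.

The graph $G'=G-B_G(U,1)$ satisfies the hypothesis of Lemma 3.1. By Proposition 3.2, we find either an induced packing of $k$ $\ell$-cycles in $G'$, and hence in $G$, or a set $X_1$ of $O(k\log k)$ vertices such that $G'-B_{G'}(X_1,1)$ has no $\ell$-cycle.

In the latter case, form $X_0$ by taking every $r$th vertex of each cycle in the greedy packing. Then $|X_0|\le k\lceil2\ell/r\rceil$ and $B_G(U,1)\subseteq B_G(X_0,r)$. The set $X_0\cup X_1$ is as required. ∎

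## 5. Fractional frames

In this section, some edges of $G$ are *marked*, and a cycle is *marked* if it contains a marked edge. Balls and distances without a subscript are taken in $G$.

**Proposition 5.1.** *Let $q\ge1$ and $m\ge2$ be integers, and let $Z\subseteq V(G)$. Suppose that $G[Z]-B(X,41q)$ has a marked cycle for every $X\subseteq V(G)$ with $|X|\le2m$. Then $G[B(Z,19q)]$ contains $\Omega(m/\log m)$ marked cycles that are pairwise at distance at least $6q$ in $G$.*

We need two lemmas. The first is a fractional relative of the rerouting of paths by stable matchings due to Conforti, Hassin and Ravi [9]. For fractional stable matchings in general, see [1].

**Lemma 5.2.** *Let $(Q_a)_{a\in I}$ be a finite family of walks in a graph, with weights $\mu(a)>0$. Let $D\ge0$ and $b>0$. There are nonempty initial segments $\bar Q_a$ of $Q_a$ and numbers $c_{aa'}=c_{a'a}\in[0,1]$ with the following properties, where $Q_a^\circ$ is $\bar Q_a$ without its last term.*

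1. *If $c_{aa'}>0$, then $\operatorname{dist}(\bar Q_a,\bar Q_{a'})\le D$.*
2. *If $\operatorname{dist}(Q_a^\circ,Q_{a'}^\circ)\le D$, then $c_{aa'}=1$.*
3. *For every $a$, we have $\sum_{a'\in I}\mu(a')c_{aa'}\le b$, with equality if $\bar Q_a\ne Q_a$.*

*Here $a'=a$ is allowed.*

*Proof.* Write $Q_a=v_{a,1}\cdots v_{a,n_a}$. For $t\in\prod_a[0,n_a]$, put
$$\theta_{a,i}(t)=\min\{1,\max\{0,t_a-i+1\}\}.$$
Let $c_{aa'}(t)$ be the maximum of $\theta_{a,i}(t)\theta_{a',j}(t)$ over all $i,j$ with $\operatorname{dist}(v_{a,i},v_{a',j})\le D$, or $0$ if there are no such $i,j$. Put $\sigma_a(t)=\sum_{a'}\mu(a')c_{aa'}(t)$. The continuous map with coordinates
$$t\longmapsto\min\{n_a,\max\{0,t_a+b-\sigma_a(t)\}\}$$
has a fixed point $t$ by Brouwer's theorem.

If $t_a=0$, then $\sigma_a(t)=0$ and the coordinate $t_a$ is not fixed. Hence $t_a>0$. It follows that $\sigma_a(t)\le b$, with equality if $t_a<n_a$. Take $c_{aa'}=c_{aa'}(t)$, and let $\bar Q_a$ consist of the first $\lceil t_a\rceil$ terms of $Q_a$. The first two properties hold because $\theta_{a,i}(t)=0$ for $i>\lceil t_a\rceil$ and $\theta_{a,i}(t)=1$ for $i<\lceil t_a\rceil$. ∎

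We call $a$ *complete* if $\bar Q_a=Q_a$, and we call $Q_a^\circ$ its *body*. For every pair with $c_{aa'}>0$, we fix a path of length at most $D$ between $\bar Q_a$ and $\bar Q_{a'}$, called their *link*.

Assume from now on the hypothesis of Proposition 5.1. A *frame* consists of a set $T$ of $m$ marked edges and, for each $s\in T$, two *arms*, one starting at each end of $s$. Each arm is a walk of positive length in $G[B(Z,13q)]-T$. We require the following.

- **(F1)** Each arm of $s$ either visits the other end of $s$, or has two designated *successors*. These are distinct edges of $T\setminus\{s\}$, and the arm visits an end of each.
- **(F2)** Each edge of $T$ is a successor of at most ten arms.

The *load* of a frame at a vertex $v$ is the number of its arms meeting $B(v,13q)$. Put $\kappa=160$. We bound the loads by duality; see [7] for a related use of duality for paths.

**Lemma 5.3.** *There is a finitely supported probability distribution on frames whose expected load at every vertex is at most $\kappa$.*

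*Proof.* There are only finitely many possible load vectors. By the minimax theorem, it suffices to find, for every $x\colon V(G)\to\mathbb R_{\ge0}$ of total weight $m$, a frame satisfying
$$\sum_{\text{arms }Q}x(B(Q,13q))\le\kappa m.\tag{2}$$

Call $v$ *heavy* if $x(B(v,14q))>1$. Let $X_0$ be a maximal set of heavy vertices whose balls of radius $14q$ are disjoint. Then $|X_0|\le m$, and all heavy vertices lie in $B(X_0,28q)$. Put $Z'=Z\setminus B(X_0,41q)$. No vertex of $B(Z',13q)$ is heavy.

For $i=1,\dots,m$, choose a marked cycle $C_i$ in
$$G[Z]-B(X_0\cup\{v_1,\dots,v_{i-1}\},41q),$$
a marked edge $s_i$ of $C_i$, and an end $v_i$ of $s_i$. The edges of $T=\{s_1,\dots,s_m\}$ are pairwise at distance more than $26q$. The path $C_i-s_i$ can contain $s_j$ only if $j>i$. By downward induction on $i$, the ends of $s_i$ are therefore joined by a path in $G[Z']-T$.

Taking these paths in both directions gives $2m$ walks $P_a$. Apply Lemma 5.2 to them in the graph $G-T$, with unit weights, $D=26q$ and $b=5$.

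A ball $B(v,13q)$ meets at most one edge of $T$. It is thus covered by at most three balls of radius $13q$ in $G-T$, centred at $v$ and at the ends of that edge. By Lemma 5.2(2) and (3), each of these balls meets at most five bodies. Since the last vertex of each $\bar P_a$ is not heavy,
$$\sum_a x(B(\bar P_a,13q))\le15m+2m=17m.\tag{3}$$
Every link $L$ lies in $B(Z',13q)$ and is covered by $13$ balls of radius $q$ centred on $L$. Their centres are not heavy, so
$$x(B(L,13q))\le13.\tag{4}$$

Consider the rows of the matrix $(c_{aa'})$ indexed by incomplete $a$. Their entries lie in $[0,1]$, each row sums to $5$, and each column sums to at most $5$. By flow integrality, every incomplete $a$ can select five distinct indices $a'$ with $c_{aa'}>0$, so that no index is selected more than five times. Each edge of $T$ has only two indices. Hence two of the five, say $a'$ and $a''$, belong to distinct edges of $T$ other than the edge of $a$.

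For incomplete $a$, designate these two edges as successors. Let $Q_a$ be a walk that starts at the first vertex of $P_a$ and traverses the union of $\bar P_a$, $\bar P_{a'}$, $\bar P_{a''}$ and the links from $a$ to $a'$ and $a''$. For complete $a$, let $Q_a=P_a$. These arms form a frame.

Each $\bar P_a$ is used for at most six arms, and each arm uses at most two links. By (3) and (4), the sum in (2) is at most $6\cdot17m+4m\cdot13=154m$. ∎

*Proof of Proposition 5.1.* Fix a distribution from Lemma 5.3. A *port* $p$ is a pair consisting of a frame in its support and an edge $s_p$ of that frame's set $T$. Arms and successors of ports are understood within their own frame. Give each port, and each of its two arms, a weight $\mu$ equal to the probability of the frame. The set $\mathcal P$ of all ports has weight $m$, and
$$\text{the arms meeting any ball of radius $13q$ have total weight at most $\kappa$.}\tag{5}$$

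Apply Lemma 5.2 in $G$ to the family $(Q_a)$ of all arms of all ports, with $D=12q$ and $b=12\kappa$. Every body is nonempty. Otherwise some $\bar Q_a$ would be a single vertex, so $a$ would be incomplete, and (5) would give $b=\sum_{a'}\mu(a')c_{aa'}\le\kappa$.

The *piece* of a port $p$ is the connected graph formed by $s_p$ and the walks $\bar Q_a$ for its two arms $a$. For $\Pi\subseteq\mathcal P$, let $G_\Pi$ be the union of the pieces of its ports and all links between their arms. This is a subgraph of $G[B(Z,19q)]$. Call $\Pi$ *tame* if $G_\Pi$ has no marked cycle.

We define symmetric weights on pairs of distinct ports. Let $\omega_1(p,p')=\mu(p)$ if $p$ and $p'$ belong to the same frame and one is a successor of a complete arm of the other. Let $\omega_1(p,p')=0$ otherwise. Put
$$\omega_2(p,p')=\frac2b\,\mu(p)\mu(p')\sum_{a\text{ arm of }p}\ \sum_{a'\text{ arm of }p'}c_{aa'},\qquad\omega=\omega_1+\omega_2.$$
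By (F2) and Lemma 5.2(3),
$$\sum_{p'\ne p}\omega(p,p')\le(4+10+4)\mu(p)=18\mu(p).\tag{6}$$
For disjoint sets of ports, let $\omega(\Pi,\Pi')$ be the sum of $\omega$ over $\Pi\times\Pi'$. Write $\partial\Pi=\omega(\Pi,\mathcal P\setminus\Pi)$.

**Claim 1.** *If $\Pi$ is tame, then $\partial\Pi\ge\mu(\Pi)/2$.*

*Proof.* Root each component of $G_\Pi$. For $p\in\Pi$, the edge $s_p$ is a bridge of $G_\Pi$. Let $Y_p$ be the vertex set of the component of $G_\Pi-s_p$ containing no root, and let $y_p$ be the end of $s_p$ in $Y_p$. Two of the sets $Y_p$ are either disjoint or nested, and
$$s_p\ne s_{p'}\ \text{ and }\ Y_{p'}\subseteq Y_p\quad\Longrightarrow\quad y_p\notin Y_{p'}.\tag{7}$$
Let $a(p)$ be the arm of $p$ starting at $y_p$. It avoids $s_p$, so $\bar Q_{a(p)}$ stays in $Y_p$.

Each $p\in\Pi$ now sends out charge $2\mu(p)$ by one of two rules.

- If $a(p)$ is complete, it does not visit the other end of $s_p$, so it has two successors. Send $\mu(p)$ to each.
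- If $a(p)$ is incomplete, then for every arm $a'$ send $\frac2b\mu(p)\mu(a')c_{a(p)a'}$ to the port of $a'$.

A port $p'\ne p$ receives at most $\omega(p,p')$ from $p$. It therefore suffices to show that the ports in $\Pi$ receive at most $\frac32\mu(\Pi)$ in total.

Suppose that $p'\in\Pi$ receives charge under the first rule from distinct ports $p_1$ and $p_2$. All three ports belong to one frame. The arms $a(p_1)$ and $a(p_2)$, together with $s_{p'}$, then connect $y_{p_1}$ to $y_{p_2}$ in $G_\Pi-\{s_{p_1},s_{p_2}\}$. Thus $y_{p_1}\in Y_{p_2}$ and $y_{p_2}\in Y_{p_1}$, contrary to (7). Ports of one frame have equal weight, so the first rule delivers at most $\mu(\Pi)$ to $\Pi$.

For the second rule, consider the pairs $(p,a')$ where $p\in\Pi$, the arm $a'$ belongs to a port in $\Pi$, and $c_{a(p)a'}>0$. Give such a pair weight $\mu(p)\mu(a')$. Call it *near* if $Q_{a'}$ meets $B(y_p,12q)$, and *far* otherwise. By (5), the near pairs have total weight at most $\kappa\mu(\Pi)$.

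Fix an arm $a'$ that occurs in a far pair. For each far pair $(p,a')$, let $L_p$ be the link between $a(p)$ and $a'$. The connected graph $L_p\cup\bar Q_{a'}$ meets $Y_p$ and avoids $y_p$, so it lies in $Y_p$. These sets $Y_p$ therefore form a chain. Let $Y_{p_0}$ be the smallest.

The connected graph $\bar Q_{a(p)}\cup L_p$ contains $y_p$ and meets $Y_{p_0}$. By (7), either $y_p=y_{p_0}$ or $y_p\notin Y_{p_0}$. In both cases this graph contains $y_{p_0}$, so $Q_{a(p)}$ meets $B(y_{p_0},12q)$. By (5), the ports forming a far pair with $a'$ have total weight at most $\kappa$. Summing over $a'$ shows that the far pairs have total weight at most $2\kappa\mu(\Pi)$.

The second rule thus delivers at most $\frac2b\cdot3\kappa\mu(\Pi)=\frac12\mu(\Pi)$ to $\Pi$. ∎

The next claim uses ball growing in the manner of Leighton and Rao [14].

**Claim 2.** *If $\Delta\subseteq\mathcal P$ and $\mu(\Delta)\le m/100$, then $G_{\mathcal P\setminus\Delta}$ has a marked cycle contained in the union of $O(\log m)$ pieces and links.*

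*Proof.* By (6), $\partial(\mathcal P\setminus\Delta)\le18\mu(\Delta)\le\mu(\mathcal P\setminus\Delta)/4$. Choose a minimal nonempty set $\Psi\subseteq\mathcal P\setminus\Delta$ with $\partial\Psi\le\mu(\Psi)/4$. For every nonempty tame $\Pi\subseteq\Psi$, minimality gives $\partial(\Psi\setminus\Pi)\ge\mu(\Psi\setminus\Pi)/4$. Together with Claim 1, this yields
$$\omega(\Pi,\Psi\setminus\Pi)=\tfrac12\bigl(\partial\Pi+\partial(\Psi\setminus\Pi)-\partial\Psi\bigr)\ge\mu(\Pi)/8.\tag{8}$$
Let $\Gamma$ and $\Gamma_1$ be the graphs on $\Psi$ whose edges are the pairs with $\omega>0$ and $\omega_1>0$, respectively.

**Case 1: the neighbours in $\Gamma$ of some port $p_0$ have total weight at least $1$.** Put $\Pi_j=B_\Gamma(p_0,j)$. Then $\mu(\Pi_j)\le m\le m\mu(\Pi_1)$. If $\Pi_j$ is tame, then (6) and (8) give $18\mu(\Pi_{j+1}\setminus\Pi_j)\ge\mu(\Pi_j)/8$.

**Case 2: there is no such port.** Choose any $p_0\in\Psi$ and put $\Pi_j=B_{\Gamma_1}(p_0,j)$. These sets stay within one frame, so again $\mu(\Pi_j)\le m\mu(\Pi_1)$. Since $\omega_2(p,p')\le\frac8b\mu(p)\mu(p')$, the assumption of this case gives
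$$\omega_2(\Pi_j,\Psi\setminus\Pi_j)\le\tfrac8b\,\mu(\Pi_j)\le\mu(\Pi_j)/16.$$
If $\Pi_j$ is tame, then (6) and (8) imply
$$18\mu(\Pi_{j+1}\setminus\Pi_j)\ge\omega_1(\Pi_j,\Psi\setminus\Pi_j)\ge\mu(\Pi_j)/16.$$

In both cases, $\mu(\Pi_{j+1})\ge(1+\frac1{288})\mu(\Pi_j)$ whenever $\Pi_j$ is tame. Hence $G_{\Pi_j}$ has a marked cycle $C$ for some $j=O(\log m)$.

The pieces of ports adjacent in $\Gamma$ intersect or are joined by a link. Thus every vertex $u$ of $G_{\Pi_j}$ is joined to a fixed end of $s_{p_0}$ by a path $R_u$ in $G_{\Pi_j}$ that lies in $O(\log m)$ pieces and links. Over $\mathbb F_2$,
$$E(C)=\sum_{uv\in E(C)}\bigl(E(R_u)+\{uv\}+E(R_v)\bigr).$$
Some summand contains a marked edge. That summand has even degree at every vertex, so it contains the required cycle. ∎

Start with $\Delta=\varnothing$. While $\mu(\Delta)\le m/100$, select a cycle $C$ by Claim 2, and add to $\Delta$ every port having an arm whose body is within distance $12q$ of $C$.

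The set $V(C)$ is covered by $O(\log m)$ bodies and $O(\log m)$ balls of radius $q$, the balls covering the links and the last vertices of the truncated arms. Each body accounts for added weight at most $b$, by Lemma 5.2(2) and (3). Each ball accounts for at most $\kappa$, by (5). So $\mu(\Delta)$ grows by $O(\log m)$ in each round, and we select $\Omega(m/\log m)$ cycles.

Every vertex of $G_{\mathcal P\setminus\Delta}$ is within distance $6q+1$ of the body of an arm of a port outside $\Delta$. After $C$ is selected, all these bodies are at distance at least $12q+1$ from $C$. Hence every later cycle is at distance at least $6q$ from $C$. ∎

## 6. A proof of Theorem 1.2

We first transfer Proposition 5.1 to switching cycles.

**Proposition 6.1.** *Let $k\ge2$ and $d\ge1$, let $G$ be locally coloured, and let $Z\subseteq V(G)$. Then $G$ has either a distance-$d$ packing of $k$ switching cycles within $B_G(Z,4d)$, or a set $X$ of $O(k\log k)$ vertices such that $G[Z]-B_G(X,7d)$ has no switching cycle.*

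*Proof.* Construct $\hat G$ as follows. Replace each vertex $v$ by a star with a leaf $(v,c)$ for each colour $c$ used at $v$, and mark all star edges. Replace each edge $uv$ by an unmarked path of length $205$ between $(u,\chi_u(uv))$ and $(v,\chi_v(uv))$.

Let $\pi\colon V(\hat G)\to V(G)$ send each vertex to the vertex whose star is nearest. That star is within distance $102$. The stars of $u$ and $v$ are at distance at least $205\operatorname{dist}_G(u,v)$. Hence, for every integer $j\ge0$,
$$\operatorname{dist}_{\hat G}(x,y)\le205j\quad\Longrightarrow\quad\operatorname{dist}_G(\pi(x),\pi(y))\le j.\tag{9}$$
Put $\hat Z=\pi^{-1}(Z)$, $q=35d$ and $m=\lceil c_0k\log k\rceil$ for a sufficiently large constant $c_0$. Note that $41q=205\cdot7d$ and $19q\le205\cdot4d$.

Every switching cycle $C$ of $G[Z]$ lifts to a marked cycle of $\hat G[\hat Z]$ whose image under $\pi$ is $V(C)$. Suppose that $\hat G[\hat Z]-B_{\hat G}(\hat X,41q)$ has no marked cycle for some $\hat X$ with $|\hat X|\le2m$. Then $X=\pi(\hat X)$ is as required, by (9).

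Otherwise, Proposition 5.1 gives marked cycles $\hat C_1,\dots,\hat C_k$ within $B_{\hat G}(\hat Z,19q)$, pairwise at distance at least $210d$. The edges of $G$ whose paths lie on $\hat C_i$ form a subgraph with all degrees even. If $\hat C_i$ uses the star edge at $(v,c)$, then exactly one edge $e$ of this subgraph at $v$ has $\chi_v(e)=c$. A cycle $C_i$ of the subgraph through $e$ is therefore switching.

The star of every vertex of $C_i$ meets $\hat C_i$. By (9), $C_i$ lies within $B_G(Z,4d)$. If $\operatorname{dist}_G(C_i,C_j)\le d$ for some $i\ne j$, then
$$\operatorname{dist}_{\hat G}(\hat C_i,\hat C_j)\le205d+2(d+1)<210d,$$
a contradiction. ∎

*Proof of Theorem 1.2.* Take a maximal distance-$d$ packing of cycles with lengths in $[\ell,2\ell-1]$. We may assume that it has fewer than $k$ members. Let $U$ be the union of their vertex sets, and put
$$G'=G-B_G(U,d),\qquad Z=V(G)\setminus B_G(U,6d).$$
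Colour $G'$ by Lemma 3.1, and apply Proposition 6.1 to $G'$ and $Z$.

Suppose that we obtain a packing. Its cycles are $\ell$-cycles at distance more than $2d$ from $U$ in $G$. A path of $G$ of length at most $d$ starting on one of them therefore lies in $G'$. So these cycles also form a distance-$d$ packing in $G$.

Otherwise we obtain a set $X_1$ of $O(k\log k)$ vertices such that every $\ell$-cycle of $G$ meets $B_G(U,6d)\cup B_G(X_1,7d)$. Form $X_0$ by taking every $(r-6d)$th vertex of each cycle in the maximal packing. Since $r-6d\ge r/7$, we have $|X_0|\le k\lceil14\ell/r\rceil$. Moreover, $B_G(U,6d)\subseteq B_G(X_0,r)$. The set $X_0\cup X_1$ is as required. ∎

## 7. Consequences and a lower bound on the radius

*Proof of Corollary 1.4.* At each vertex of $S$, give the incident edges distinct colours. At every other vertex, use a single colour. The switching cycles are exactly the $S$-cycles. Apply Proposition 6.1 with $Z=V(G)$, or Proposition 3.2 when $d=1$. ∎

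*Proof of Corollary 1.5.* Take two copies of $G$, and join the two copies of each vertex of $A$ by an edge. Colour these new edges red and all other edges blue. Apply Proposition 6.1, with $Z$ the whole vertex set.

Every switching cycle contains an $A$-path in the first copy, so a packing of switching cycles gives a packing of $A$-paths. Conversely, the two copies of an $A$-path form a switching cycle with two red edges. Projection onto $G$ does not increase distances. Thus, if some balls meet all switching cycles, the balls of the same radius around the projected centres meet all $A$-paths. ∎

*Proof of Proposition 1.3.* Take disjoint $\ell$-cycles $C_1,\dots,C_n$, long enough that each $C_i$ has vertices $u_{ij}$, for $j\ne i$, pairwise at distance at least $3d$. For $i<j$, join $u_{ij}$ to $u_{ji}$ by a new path $P_{ij}$ of length $d$. Call the resulting graph $G_0$. Choose $z_{ij}$ on $P_{ij}$ at distance at least $\lfloor d/2\rfloor$ from both ends. Obtain $G$ by joining every two of the vertices $z_{ij}$ by a new path of length $d$, called a *connector*.

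Every cycle of $G$ is one of the $C_i$ or contains some $z_{ij}$. Two cycles of the same kind are within distance $d$. Hence there is no distance-$d$ packing of three cycles.

Let $r=\lfloor3d/2\rfloor-1$. Since $2r<3d$, a ball of radius $r$ in $G_0$ meets at most one path $P_{ij}$, and therefore at most two of the $C_i$. A path in $G$ of length at most $r$ that ends on some $C_i$ cannot contain a whole connector, since it would then have length at least $d+\lfloor d/2\rfloor$. It thus lies in $G_0$, apart from a possible initial segment leading to one of the two ends of the connector on which it starts. Consequently, a ball of radius $r$ in $G$ meets at most four of the $C_i$. ∎

## 8. Discussion

Theorems 1.1 and 1.2 determine the number of balls up to a constant factor. The smallest possible radius is determined exactly only for $d=1$. In general it lies between $\lfloor3d/2\rfloor$ and $7d$.

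**Question 8.1.** Does Theorem 1.2 hold for all $r\ge\lfloor3d/2\rfloor$?

Ahn and Kwon [3] conjecture the bound $O(k\ell+k\log k)$ for induced packings of $S$-cycles of length at least $\ell$. Theorem 1.1 and Corollary 1.4 settle the cases $S=V(G)$ and $\ell=3$. Our arguments do not settle the general case.

Finally, the proof of Theorem 1.2 uses a fixed point theorem, and we have not turned it into an efficient algorithm.

**Question 8.2.** Can one of the outcomes of Theorem 1.2 be found in $2^{O(\ell)}|V(G)|^{O(1)}$ time?
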